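\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\C}{{\bf C}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title{The Fermat curve as the most symmetric non-singular plane curve:\\
a proof by counting flexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-singular plane curve of degree $d\geq 8$ over an algebraically closed field of
characteristic zero has at most $6d^2$ automorphisms, and only the Fermat curve has that many.
This theorem is due to Pambianco \cite{pam}. Her proof and the later ones
\cite{har,yyz,el} depend on classification results for finite linear groups. We give a short
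proof that uses no such result. It compares the Riemann--Hurwitz formula with Pl\"ucker's
count of the flexes, and it treats all degrees $d\geq 5$, $d\neq 6$, at once.
\end{abstract}

\section{Introduction}

By Hurwitz's theorem \cite{hur}, a curve of genus $g\geq 2$ in characteristic zero has at most
$84(g-1)$ automorphisms. For a non-singular plane curve of degree $d$ this allows $42d(d-3)$ of
them. The sharp bound is about seven times smaller for large $d$.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, and let $d\geq 5$, $d\neq 6$.
Every non-singular projective plane curve $X$ of degree $d$ over $k$ satisfies
$|\Aut(X)|\leq 6d^2$. The bound is attained exactly when $X$ is projectively equivalent to the
Fermat curve $x^d+y^d+z^d=0$.
\end{theorem}

For $d\geq 8$ this is the main theorem of Pambianco \cite{pam}; see that paper for the earlier
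work on $d\leq 7$. Her proof goes through the classification of the finite subgroups of
$PGL(3,k)$ and of $PGL(2,k)$, and needs separate computations for $d=8,9,10$. Harui \cite{har}
found a simpler proof, which covers the statement above and the exceptional degrees $4$ and $6$.
He deduces it from a structure theorem for $\Aut(X)$, which rests on the same two
classifications. Yang, Yu and Zhu \cite{yyz} and Esser and Li \cite{el} extended the theorem to
hypersurfaces, using Collins's bounds for primitive linear groups. All these proofs take as an
input that a finite primitive subgroup of $PGL(3,k)$ has order at most $360$, see \cite{mit},
and then study the reducible and imprimitive groups.

The proof given here needs neither step. If $|\Aut(X)|\geq 6d^2$, then $\Aut(X)$ has three short
orbits on $X$, and they contain all the flexes. The formulas of Riemann--Hurwitz and Pl\"ucker
become two equations in integers. Together with the local form of an automorphism at a fixed
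point, they force $|\Aut(X)|=6d^2$ and produce $3d$ flexes whose tangents have contact of order
$d$. These flexes lie on a triangle, and with respect to it $X$ has the Fermat equation.

Several ingredients come from earlier work. The reduction to three short orbits is Hurwitz's.
Inequality (\ref{orbit}) below is the computation behind Oikawa's bound \cite{oik}, which is a
main tool in \cite{har}. The test on three monomials in Lemma \ref{local} is that of
\cite[Section 3]{pam}. Flexes were used to constrain $|\Aut(X)|$ by Aluffi and Faber
\cite[Section 3.6]{af}, and in \cite{pam} for $d=9$. Invariant divisors are described in terms
of short orbits in, for instance, \cite{dol}. Lemma \ref{fermat} is close to Yoshihara's
characterization of the Fermat curve by its three outer Galois points \cite{yos}. Our
contribution is the observation that the two equations of Lemma \ref{two} can replace the group
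theory. Only the textbook facts of Section \ref{prelim} are used without proof.

Section \ref{fixed} describes an automorphism near a fixed point. Section \ref{mainsec} derives
the two equations and solves them when the stabilizers of the short orbits have orders $2,3,n$.
Section \ref{other} shows that no other orders occur.

\section{Preliminaries}\label{prelim}

Let $X$ be a non-singular plane curve of degree $d\geq 4$, with equation $f(x,y,z)=0$. Its genus
$g$ satisfies $2g-2=d(d-3)$. The group $G=\Aut(X)$ is finite and consists of projectivities, see
\cite[Theorem 11.29]{hkt}. For fixed $d$, Theorem \ref{main} is therefore a first-order
statement about $k$, and by the Lefschetz principle we may take $k=\C$.

Put $N=|G|$. For $P\in X$, let $G_P$ be the stabilizer of $P$, and let $m(P)\in[2,d]$ be the
intersection multiplicity at $P$ of $X$ with its tangent line. Both $|G_P|$ and $m(P)$ are
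constant on orbits. The orbit of $P$ is \emph{short} if $G_P\neq 1$. We use the following
facts, see \cite[Chapters III and VII]{mir}.

\begin{itemize}
\item[F1] The group $G_P$ acts faithfully on the tangent space of $X$ at $P$. In particular it
is cyclic.
\item[F2] (Riemann--Hurwitz) If $X/G$ has genus $g_0$, and the short orbits have stabilizers of
orders $e_1,\dots,e_q$, then
\[
\frac{d(d-3)}{N}=2g_0-2+\sum_{i=1}^q\Bigl(1-\frac1{e_i}\Bigr).
\]
\item[F3] If $g_0=0$ and $q=3$, then $G$ is generated by $G_{P_1}$ and $G_{P_2}$ for suitable
points $P_1$, $P_2$ in the first and the second short orbit. Indeed, loops around two of the
punctures generate the fundamental group of a sphere with three punctures.
\item[F4] (Pl\"ucker) $\sum_{P\in X}(m(P)-2)=3d(d-2)$. Indeed, the Wronskian of $x,y,z$ is a
section of $\mathcal O_X(3)\otimes K_X^{\otimes 3}$ that vanishes to order $m(P)-2$ at $P$.
\end{itemize}

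A \emph{homology} is a projectivity given in suitable coordinates by $\diag[\omega,1,1]$ with
$\omega\neq1$. Its \emph{centre} is $(1,0,0)$ and its \emph{axis} is the line $x=0$. Its
invariant lines are the axis and the lines through the centre.

\section{Automorphisms with a fixed point on the curve}\label{fixed}

\begin{lemma}\label{local}
Let $P\in X$, $m=m(P)$, $e=|G_P|$, and let $\sigma$ generate $G_P$.
\begin{itemize}
\item[\rm(1)] There are coordinates in which $P=(0,0,1)$, the tangent at $P$ is $y=0$, and
$\sigma=\diag[\vare,\vare^m,1]$ with $\ord(\vare)=e$.
\item[\rm(2)] The order $e$ divides one of the numbers $d-m$, $d-m-1$, $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\sigma$ has finite order and preserves $P$ and its tangent, we can choose coordinates
with $P=(0,0,1)$, tangent $y=0$, and $\sigma=\diag[\vare,\eta,1]$. By F1, $\ord(\vare)=e$. As
$\sigma$ multiplies $f$ by a constant, $\vare^i\eta^j$ has the same value for all monomials
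$x^iy^jz^{d-i-j}$ that occur in $f$. Both $yz^{d-1}$ and $x^mz^{d-m}$ occur, so this value is
$\eta=\vare^m$.

(2) One of $x^d$, $x^{d-1}z$, $x^{d-1}y$ occurs in $f$, since otherwise $(1,0,0)$ would be a
singular point of $X$. Hence $\vare^m$ equals $\vare^d$, $\vare^{d-1}$ or $\vare^{d-1+m}$.
\end{proof}

\section{The main theorem}\label{mainsec}

Permuting the coordinates and multiplying them by $d$-th roots of unity gives $6d^2$
automorphisms of the Fermat curve. So Theorem \ref{main} reduces to the next statement.

\begin{theorem}\label{reduced}
Let $d\geq5$, $d\neq6$, and $N\geq 6d^2$. Then $N=6d^2$, and $X$ is projectively equivalent to
the Fermat curve.
\end{theorem}

These hypotheses are in force in all the remaining lemmas.

\begin{lemma}\label{two}
The curve $X/G$ is rational, and there are exactly three short orbits
$\Omega_1,\Omega_2,\Omega_3$. The numbers $e_i=|G_P|$ and $m_i=m(P)$, for $P\in\Omega_i$, satisfy
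\begin{align}
\frac1{e_1}+\frac1{e_2}+\frac1{e_3}&=1-\frac{d(d-3)}{N},\label{hur}\\
\frac{m_1}{e_1}+\frac{m_2}{e_2}+\frac{m_3}{e_3}&=2+\frac{d^2}{N},\label{plu}
\end{align}
and
\begin{equation}\label{small}
2\leq m_i<2+\frac{e_i}{2}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of F2 lies strictly between $0$ and $1/6$. When $g_0\geq1$ or $q\geq5$, a positive
value of the right side is at least $1/2$. When $g_0=0$ and $q=4$, a positive value is at least
$1/6$. When $g_0=0$ and $q\leq2$, the right side is negative. Thus $g_0=0$, $q=3$, and
(\ref{hur}) holds.

By F4 there are at most $3d(d-2)<N$ flexes, so they all lie in short orbits. Since
$|\Omega_i|=N/e_i$, dividing F4 by $N$ gives
\[
\sum_{i=1}^3\frac{m_i-2}{e_i}=\frac{3d(d-2)}{N}<\frac12 .
\]
This implies (\ref{small}). Adding twice (\ref{hur}) to it gives (\ref{plu}).
\end{proof}

We number the orbits so that $e_1\leq e_2\leq e_3$, and call $(e_1,e_2,e_3)$ the
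\emph{signature}.

\begin{lemma}\label{23n}
If the signature is $(2,3,n)$, then $n=2d$, $m_3=d$ and $N=6d^2$.
\end{lemma}

\begin{proof}
By (\ref{hur}), the smallest orbit of $G$ on $X$ has size
\begin{equation}\label{orbit}
\frac Nn=\frac N6-d(d-3)\geq 3d .
\end{equation}
A line meets $X$ in at least one and at most $d$ points, so no line is $G$-invariant.

By (\ref{small}), $m_1=2$ and $m_2\in\{2,3\}$. Suppose $m_2=3$. Then $m_1=e_1$ and $m_2=e_2$, so
$G$ is generated by two homologies, by F3 and Lemma \ref{local}(1). A line through their centres
is $G$-invariant, which is impossible. Hence $m_2=2$.

Put $t=6dn/N$. Then $0<t\leq2$ by (\ref{orbit}). Multiplying (\ref{hur}) by $6n$, and the sum of
(\ref{hur}) and (\ref{plu}) by $2n$, we obtain
\[
n=6+t(d-3),\qquad 2m_3+2=n+t .
\]
The second equation shows that $t$ is an integer. If $t=1$, then $n=d+3$ and $m_3=d/2+1$. As
$d>4$, the three numbers $d-m_3$, $d-m_3-1$, $d-1$ are then positive and smaller than $n$,
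contrary to Lemma \ref{local}(2). So $t=2$, which gives $n=2d$, $m_3=d$ and $N=3dn=6d^2$.
\end{proof}

\begin{lemma}\label{fermat}
If the signature is $(2,3,n)$, then $X$ is projectively equivalent to the Fermat curve.
\end{lemma}

\begin{proof}
By Lemma \ref{23n}, $\Omega_3$ has $3d$ points. For each of them, $m(P)=d$ and $G_P$ is cyclic
of order $2d$. Let $H_P$ be the unique subgroup of order $d$ of $G_P$. In the coordinates of
Lemma \ref{local} it is generated by $\sigma^2=\diag[\vare^2,1,1]$. So its non-trivial elements
are homologies with a common axis $\ell_P$, which contains $P$, and a common centre $O_P\neq P$
on the tangent at $P$. This tangent meets $X$ only at $P$, so $O_P\notin X$.

Take any coordinates in which $O_P=(1,0,0)$ and $\ell_P$ is $x=0$. Then $x^d$ occurs in $f$, and
invariance under $H_P$ forces
\begin{equation}\label{split}
f=\alpha x^d+h(y,z),\qquad \alpha\neq0 .
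\end{equation}
As $X$ is non-singular, $h$ has no multiple factor. Hence $\ell_P$ meets $X$ in $d$ distinct
points. Each such point $Q$ is fixed by $H_P$, of order $d>3$. Therefore $Q\in\Omega_3$,
$H_Q=H_P$ and $\ell_Q=\ell_P$. So the axes partition $\Omega_3$ into sets of $d$ points. It
follows that there are exactly three axes $\ell_1,\ell_2,\ell_3$, and $G$ permutes them. Let
$H_i$ and $O_i$ be the corresponding groups and centres.

A line that is different from $\ell_i$ and misses $O_i$ has $d>3$ images under $H_i$. Hence the
other two axes pass through $O_i$. Since $O_i\notin\ell_i$, the axes form a triangle in which
$O_i$ is the vertex opposite to $\ell_i$. Take it as the coordinate triangle. Then (\ref{split})
applies to each of the three variables, so $f=\alpha x^d+\beta y^d+\gamma z^d$ with
$\alpha\beta\gamma\neq0$. Rescaling the coordinates gives the Fermat equation.
\end{proof}

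\section{The case where the signature is not $(2,3,n)$}\label{other}

It remains to show that this case does not occur.

\begin{lemma}\label{rest}
The signature has the form $(2,3,n)$.
\end{lemma}

\begin{proof}
Let $L$ be the least common multiple of $e_1,e_2,e_3$. By (\ref{hur}) and (\ref{plu}), the numbers
\[
r=L\Bigl(1-\sum_i\frac1{e_i}\Bigr)=\frac{Ld(d-3)}{N},\qquad
s=L\Bigl(\sum_i\frac{m_i}{e_i}-2\Bigr)=\frac{Ld^2}{N}
\]
are positive integers, and $(d-3)(s-r)=3r$. If $r=1$, then $d-3$ divides $3$, contrary to
$d\neq4,6$. Since $N\geq6d^2$, we obtain
\begin{equation}\label{rs}
2\leq r<s\leq L/6 .
\end{equation}
By (\ref{hur}), $5/6<\sum 1/e_i<1$. Apart from $(2,3,n)$, this leaves the following triples.
\[
\begin{array}{c|ccccccc|ccc|cc}
(e_1,e_2)&\multicolumn{7}{c|}{(2,4)}&\multicolumn{3}{c|}{(2,5)}&\multicolumn{2}{c}{(3,3)}\\
e_3&5&6&\mathbf{7}&8&\mathbf{9}&10&11&5&\mathbf{6}&7&4&5\\ \hline
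L&20&12&28&8&36&20&44&10&30&70&12&15\\
r&1&1&3&1&5&3&7&1&4&11&1&2
\end{array}
\]
Only the three columns marked in bold allow (\ref{rs}), and each of them forces $s=r+1$, hence
$d=3r+3$. In all three, (\ref{small}) gives $m_1=2$ and $2\leq m_2<e_2$, and so
\[
\frac{m_2}{e_2}+\frac{m_3}{e_3}=1+\frac sL .
\]
For $(2,4,7)$ this reads $7m_2+4m_3=32$, and for $(2,5,6)$ it reads $6m_2+5m_3=35$. In both
cases $e_2$ divides $m_2$, which is impossible. For $(2,4,9)$ it reads $9m_2+4m_3=42$, so
$m_2=2$ and $m_3=6$. Here $d=18$, and $e_3=9$ divides none of $12$, $11$, $17$. This
contradicts Lemma \ref{local}(2).
\end{proof}

Lemmas \ref{rest}, \ref{23n} and \ref{fermat} prove Theorem \ref{reduced}, and with it Theorem
\ref{main}.

\begin{remark}
{\rm The hypothesis $d\neq4,6$ was used only to exclude $t=1$ in Lemma \ref{23n} and $r=1$ in
Lemma \ref{rest}. Both values occur in the excluded degrees. The Klein quartic has $N=168$,
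signature $(2,3,7)$ and $t=1$. The Wiman sextic has $N=360$, signature $(2,4,5)$ and $r=1$.}
\end{remark}

\end{document}
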